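\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asm}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Facts}[Thm]{Facts}
\newtheorem*{uRem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\newcommand{\ce}{c^{\exists}}
\newcommand{\ca}{c^{\forall}}
\newcommand{\U}{\mathcal U}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Creatures of large density and many slalom numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\ca_{f,g}$ and $\ce_{f,g}$ be the numbers of slaloms of width $g$
  required to catch each function below $f$ everywhere, respectively
  infinitely often. Kellner and Shelah showed that an $\omega^\omega$-bounding
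  forcing can make
  $\ce_{f_\epsilon,g_\epsilon}=\ca_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$
  for $\aleph_1$ many prescribed cardinals $\kappa_\epsilon$.

  We give a short proof, in which the pairs $(f_\epsilon,g_\epsilon)$ are
  moreover fixed in the ground model.

  Our creatures are arbitrary subsets of finite cubes, measured by their
  density. Four counting estimates take the place of decisiveness, and a single
  fusion yields properness, $\omega^\omega$-bounding and rapid reading.
\end{abstract}
\maketitle

\section{Introduction}

The subject of Kellner and Shelah's \emph{Decisive creatures and large
continuum}~\cite{KS09} is the following two families of cardinal
characteristics.

Given $f,g\colon\omega\to\omega\setminus\{0\}$, call $S$ a \emph{slalom} for
$(f,g)$ if each $S(m)$ is a subset of $f(m)$ with at most $g(m)$ elements. A set
of slaloms is a \emph{$\forall$-cover} if it contains, for each
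$x\in\prod_m f(m)$, some $S$ with $x(m)\in S(m)$ for all $m$. It is an
\emph{$\exists$-cover} if this holds with ``infinitely many $m$'' in place of
``all $m$''. The least sizes of such covers are $\ca_{f,g}$ and $\ce_{f,g}$. So
$\ce_{f,g}\le\ca_{f,g}$.

Goldstern and Shelah~\cite{GS93} separated $\aleph_1$ many of the cardinals
$\ca_{f,g}$. Kellner and Shelah controlled $\ce_{f,g}$ as well, and we give a
new proof of their two main theorems. The first concerns countably many given
pairs:

\begin{MainThm}\label{thm:ctbl}
  (CH) Let $(f_\epsilon,g_\epsilon)_{\epsilon\in\omega}$ be sufficiently
  different, and let $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}$ be infinite
  cardinals. Some proper, $\aleph_2$-cc (hence cardinal preserving),
  $\omega^\omega$-bounding forcing makes
  $\ce_{f_\epsilon,g_\epsilon}=\ca_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$
  for every $\epsilon\in\omega$.
\end{MainThm}

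Our meaning of ``sufficiently different'' (Definition~\ref{def:different}) is
less demanding than that of~\cite{KS09}. The second theorem concerns $\aleph_1$
many pairs:

\begin{MainThm}\label{thm:unctbl}
  (CH) There is a sequence $(f_\epsilon,g_\epsilon)_{\epsilon\in\omega_1}$ such
  that, for any infinite cardinals $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}$,
  some proper, $\aleph_2$-cc, $\omega^\omega$-bounding forcing makes
  $\ce_{f_\epsilon,g_\epsilon}=\ca_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$
  for every $\epsilon\in\omega_1$.
\end{MainThm}

This says slightly more than~\cite[Theorem~2]{KS09}, where the generic filter
selects the pair that receives the value $\kappa_\epsilon$.

In~\cite{KS09} the possibilities that a condition leaves at one level form a
box, with one factor for each of finitely many coordinates. A coloring of a box
need not be constant on a large sub-box. This is the reason for decisiveness,
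for the Ramsey lemma derived from it, and for a special construction of decisive
creatures. The sequel~\cite{KS12} reorganizes the proof of properness and
obtains continuum many values, with generically added pairs, but still uses
decisive creatures. Fischer, Goldstern, Kellner and Shelah~\cite{FGKS} make
decisiveness implicit by assembling creatures from ``subatoms'', and Cardona,
Klausner and Mej\'\i a~\cite{CKM} use this method to separate continuum many
invariants of six kinds. (We do not treat continuum many values here.) Kamo and
Osuga~\cite{KO} separate cardinals $\ce_{f,g}$ by finite support iterations,
which add Cohen reals and so cannot give the theorems above.

We give up boxes. A creature is \emph{any} subset of a finite cube, and we only
keep track of its density. To make a coloring constant, we pass to its largest
color class. The coordinates are now correlated, but what was needed from the
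product structure follows by counting: averaging lets us freeze coordinates, the
Cauchy--Schwarz inequality gives the chain condition, and counting along lines
lets one coordinate avoid a slalom computed from the others. There are two
further savings. We fix bounds for the supports and norms of all conditions in a
countable model beforehand, and then one fusion gives all the preservation
properties, without K\"onig's lemma. And one forcing serves for both theorems.

Much of the design is inherited. Creature forcing and halving are developed by
Ros\l anowski and Shelah in~\cite{RS99}. From~\cite{KS09} we take countable
domains with few active coordinates per level, the rule that an extension
deactivates only finitely many positions, the alternative ``decide or halve'',
and the outline of Sections~\ref{sec:forall} and~\ref{sec:exists}, which in turn
builds on~\cite{GS93}. One halving parameter for a whole level is used
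in~\cite{KS12}, and our halving step is close to the one of Ros\l anowski,
Shelah and Spinas~\cite[Sections~3 and~4]{RSS}, who also use a doubly
logarithmic counting norm on a single coordinate. Putting creatures of different
sizes on different levels is like the sublevels of~\cite{FGKS}.

The proofs use no result of these papers, only basic facts on proper forcing,
chain conditions and $\Delta$-systems. Stronger conditions are smaller,
``almost all'' means all but finitely many, logarithms are to base $2$, and
$\exp_j$ is the $j$-th iterate of $x\mapsto 2^x$.

\subsection*{Annotated contents}
The first part constructs the forcing:
\begin{description}
  \item[Section~\ref{sec:creatures}] Creatures and the four counting estimates.
  \item[Section~\ref{sec:forcing}] The forcing $P$, and its $\aleph_2$-cc under CH.
  \item[Section~\ref{sec:proper}] The fusion argument. It shows that $P$ is
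    proper and $\omega^\omega$-bounding and reads names rapidly.
\end{description}
The second part applies it:
\begin{description}
  \item[Section~\ref{sec:many}] A common generalization of the two theorems, and
    the deduction of Theorem~\ref{thm:ctbl}.
  \item[Section~\ref{sec:forall}] The upper bound for $\ca$.
  \item[Section~\ref{sec:exists}] The lower bound for $\ce$.
  \item[Section~\ref{sec:uncountable}] The pairs for Theorem~\ref{thm:unctbl}.
\end{description}

\section{creatures measured by density}\label{sec:creatures}

\begin{Def}
  A \emph{scale} is a sequence $(F_k,G_k)_{k\in\omega}$ of pairs of natural
  numbers such that $G_k\ge2$ and $F_k\ge\exp_5(G_k)$, and such that the numbers
  \[
    w_k=\log G_{k+1}/\log F_k
  \]
  are at least $2$ and tend to infinity.
\end{Def}

Fix a scale. At level $k$, the generic reals will take values below $F_k$, and
slaloms will have width $G_k$. Note that $k<G_k<F_k$ and $F_k^2\le G_{k+1}$. We
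set
\[
  B_k=\log\log(F_k/G_k^2).
\]
A sequence $\sigma$ of reals is \emph{fast} if, for each $c\in\omega$, we have
$\sigma_k\ge 2^{G_k^c}$ for almost all $k$.

\begin{Facts}\label{facts:fast}
  \begin{enumerate}
    \item $B$ is fast, since $B_k\ge\exp_2(G_k)$.
    \item A fast sequence stays fast if its $k$-th term is divided by at most
      $2^{G_k^3}$, or decreased by at most $G_k^2$.
    \item For countably many fast sequences there is a fast $\sigma^*$ that is
      eventually below each of them. (Take $\sigma^*_k=2^{G_k^{c_k}}$, with
      $c_k\to\infty$ slowly enough.)
  \end{enumerate}
\end{Facts}

\begin{Def}
  A \emph{$k$-creature} on a set $D$ is a pair $(u,A)$, where $u\subseteq D$ is
  finite and $A$ is a nonempty set of functions $D\to F_k$ that all agree
  outside $u$. The coordinates in $u$ are called \emph{active}. The
  \emph{density} and the \emph{loss} of $(u,A)$ are
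  \[
    \mu=|A|/F_k^{|u|}\qquad\text{and}\qquad \ell=\log\log(2/\mu).
  \]
\end{Def}

So $A$ is a subset of the cube $F_k^u$, together with fixed values at the
inactive coordinates. The loss is nonnegative, and it is $0$ if $\mu=1$. Since
$\log(2/\mu)\ge1$, replacing $\mu$ by $\mu/2$ or by $\mu^2$ at most doubles
$\log(2/\mu)$. Hence:
\begin{equation}\label{eq:loss}
  \text{halving or squaring the density raises the loss by at most }1.
\end{equation}

The next lemma is all the finite combinatorics we need.

\begin{Lem}\label{lem:count}
  Let $(u,A)$ be a $k$-creature on $D$ with density $\mu$ and loss $\ell$.
  \begin{enumerate}
    \item\label{it:big} \emph{(Bigness.)} Every coloring of $A$ with $2^j$
      colors has a color class $A'$ such that $(u,A')$ has loss at most $\ell+j$.
    \item\label{it:freeze} \emph{(Freezing.)} For $C\subseteq D$ there is a
      $z\colon D\setminus C\to F_k$ such that
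      $(u\cap C,\{a\in A: a\supseteq z\})$ is a creature with loss at most $\ell$.
    \item\label{it:amalg} \emph{(Amalgamation.)} Let $(u',A')$ be the copy of
      $(u,A)$ under a bijection $D\to D'$ that fixes $D\cap D'$ pointwise. Let
      $A''$ consist of the functions $a$ on $D\cup D'$ with $a\rest D\in A$ and
      $a\rest D'\in A'$. Then $(u\cup u',A'')$ is a creature with loss at most
      $\ell+1$.
    \item\label{it:avoid} \emph{(Avoidance.)} Let $\ell\le B_k$ and $\beta\in u$.
      For $a\in A$, let $X(a)$ be a set of size at most $G_k^2$ that depends
      only on $a\rest(D\setminus\{\beta\})$. Then
      $(u,\{a\in A:a(\beta)\notin X(a)\})$ is a creature with loss at most $\ell+1$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  We estimate the densities and use~\eqref{eq:loss}.

  (1) The largest class has density at least $\mu/2^j$.

  (2) The elements of $A$ have at most $F_k^{|u\setminus C|}$ restrictions to
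  $D\setminus C$. One of these is shared by at least $\mu F_k^{|u\cap C|}$
  elements.

  (3) Set $v=u\cap D'=u'\cap D$. All elements of $A\cup A'$ agree on
  $(D\cap D')\setminus v$. Each $y\in F_k^v$ has the same number $n_y$ of
  extensions in $A$ as in $A'$. By the Cauchy--Schwarz inequality,
  \[
    |A''|=\sum_y n_y^2\ \ge\ |A|^2/F_k^{|v|}
    =\mu^2F_k^{2|u|-|v|}=\mu^2F_k^{|u\cup u'|}.
  \]

  (4) The elements of $A$ have at most $F_k^{|u|-1}$ restrictions to
  $D\setminus\{\beta\}$, and for each we remove at most $G_k^2$ elements. So the
  density drops by at most $G_k^2/F_k$. This is at most $\mu/2$, because
  $\ell\le B_k$.
\end{proof}

\section{The forcing $P$, the chain condition}\label{sec:forcing}

The forcing depends on a family of permitted supports, which we will choose in
Section~\ref{sec:many}. For sequences $u,v$ of sets, $u\subseteq v$ and
$u\cup v$ are meant levelwise, and $u\subseteq^*v$ means that $u_k\subseteq v_k$
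for almost all $k$.

\begin{Asm}\label{asm:U}
  $I$ is a set, $L_\alpha\subseteq\omega$ for $\alpha\in I$, and $\U$ is a
  nonempty family of sequences $u=(u_k)_{k\in\omega}$ of finite subsets of $I$
  such that:
  \begin{itemize}
    \item[(U1)] $\U$ is closed under $\cup$, and downwards under $\subseteq$.
    \item[(U2)] For $\alpha\in I$, some $u\in\U$ has $\alpha\in u_k$ for all
      $k\in L_\alpha$.
    \item[(U3)] Every countable subset of $\U$ has a $\subseteq^*$-upper bound
      in $\U$.
    \item[(U4)] If $u\in\U$, then $\prod_{k<n}F_k^{|u_k|}\le G_n$ for almost all $n$.
  \end{itemize}
\end{Asm}

\begin{Def}\label{def:P}
  A condition $p\in P$ is given by a countable set $\dom(p)\subseteq I$ and, for
  each $k$, a $k$-creature $(u^p_k,A^p_k)$ on $\dom(p)$ and a real
  $b^p_k\in[0,B_k]$, the \emph{budget}. We write $\ell^p_k$ for the loss of the
  creature, and call $\sigma^p_k=b^p_k-\ell^p_k$ the \emph{slack}. We require:
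  \begin{itemize}
    \item $u^p\in\U$,
    \item each $\alpha\in\dom(p)$ is in $u^p_k$ for almost all $k\in L_\alpha$,
    \item $\sigma^p$ is fast.
  \end{itemize}
  We set $q\le p$ if $\dom(q)\supseteq\dom(p)$, if $a\rest\dom(p)\in A^p_k$ for
  all $k$ and all $a\in A^q_k$, and if almost all $k$ satisfy
  \begin{equation}\label{eq:order}
    u^q_k\cap\dom(p)=u^p_k\qquad\text{and}\qquad \ell^q_k\le b^q_k\le b^p_k.
  \end{equation}
  If~\eqref{eq:order} holds for all $k$, then $q$ is a \emph{pure} extension of $p$.
\end{Def}

Both relations are transitive, and $\le$ is reflexive. The condition with empty
domain and budgets $B_k$ is weakest. The budget bounds the losses of all
extensions; it is our halving parameter.

A \emph{node} of $p$ of length $n$ is an element $s$ of $\prod_{k<n}A^p_k$. We
get $p\wedge s\le p$ by replacing $(u^p_k,A^p_k,b^p_k)$ with
$(\emptyset,\{s(k)\},0)$ for all $k<n$. If $q\le p$, then a node $s$ of $q$
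restricts to a node of $p$, and we write $p\wedge s$ for the condition given by
this restriction.

\begin{Facts}\label{facts:P}
  \begin{enumerate}
    \item\label{it:few} By (U4), $p$ has at most $G_n$ nodes of length $n$, for
      almost all $n$.
    \item\label{it:pure} If $q\le p$ and $s$ is a node of $q$, then
      $q\wedge s\le p\wedge s$. This extension is pure if $s$ is long enough, and
      for all $s$ if $q$ is a pure extension of $p$.
    \item\label{it:predense} In particular, for each $n$ the finitely many
      $p\wedge s$ with $s$ of length $n$ are predense below $p$.
    \item\label{it:add} For $\beta\in I$, the conditions with $\beta$ in their
      domain are dense. Indeed, if $\beta\notin\dom(p)$, add it as an active
      coordinate with unrestricted value at the levels in $L_\beta$, and as an
      inactive one with value $0$ elsewhere. The densities do not change, and
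      the support is in $\U$ by (U1) and (U2).
  \end{enumerate}
\end{Facts}

So a generic filter $\Gamma$ defines reals $\eta_\alpha\in\prod_kF_k$ for
$\alpha\in I$: we set $\eta_\alpha(k)=a(\alpha)$ whenever $p\in\Gamma$,
$\alpha\in\dom(p)$ and $A^p_k=\{a\}$. For $p\in\Gamma$ and $n\in\omega$, the
values $\eta_\alpha(k)$ with $\alpha\in\dom(p)$ and $k<n$ form a node $s$ of $p$,
and $p\wedge s\in\Gamma$.

\begin{Lem}\label{lem:cc}
  Under CH, antichains of $P$ have size at most $\aleph_1$.
\end{Lem}

\begin{proof}
  Among any $\aleph_2$ conditions there are $\aleph_2$ whose domains form a
  $\Delta$-system, say with root $R$. Up to renaming the coordinates outside
  $R$, they take only $2^{\aleph_0}=\aleph_1$ forms. So two of them, $p$ and
  $p'$, are copies of each other under a bijection fixing $R$ pointwise.
  Amalgamate their creatures at each level by
  Lemma~\ref{lem:count}(\ref{it:amalg}), and keep their common budgets. The
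  support $u^p\cup u^{p'}$ is in $\U$, its traces on the two domains are $u^p$
  and $u^{p'}$, and the slack drops by at most $1$. So the result is a condition
  below $p$ and $p'$.
\end{proof}

\section{halving, properness and rapid reading}\label{sec:proper}

Call $O\subseteq P$ an \emph{ideal} if $p\in O$ whenever some finite subset of
$O$ is predense below $p$. Ideals are closed under extensions. We will use two
examples: the conditions that force a given statement, and the conditions that
force a given name into some finite set from $V$.

Below, $N$ is a countable elementary submodel of a large $H(\chi)$ that contains
$P$ and its parameters.

\begin{Thm}\label{thm:fusion}
  Let $p\in P\cap N$, and let $O_0,O_1,\dots$ be ideals, each an element of $N$.
  There is a $q\le p$ such that for almost all $n$, all nodes $s$ of $q$ of
  length $n$, and all $i<G_n$: if $q\wedge s$ has an extension in $O_i$, then
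  $q\wedge s$ is below an element of $O_i\cap N$.
\end{Thm}

\begin{proof}
  By (U3) and Fact~\ref{facts:fast}(3), there are $u^*\in\U$ and a fast
  $\sigma^*$ such that
  \begin{equation}\label{eq:bounds}
    \text{each $r\in P\cap N$ has $u^r_k\subseteq u^*_k$ and
    $\sigma^r_k\ge\sigma^*_k$ for almost all $k$.}
  \end{equation}
  Choose $n_0$ such that all $n\ge n_0$ satisfy
  \begin{equation}\label{eq:start}
    u^p_n\subseteq u^*_n,\qquad
    \sigma^p_n\ge\sigma^*_n\ge 2^{G_n^3}G_n^2,\qquad
    \prod_{k<n}F_k^{|u^*_k|}\le G_n.
  \end{equation}
  Call a condition $r$ \emph{admissible} if $r\in N$, $u^r\subseteq u^*$, and
  $\sigma^r_k\ge0$ for all $k$. Pick a node $s_0$ of $p$ of length $n_0$. Then
  $p_0=p\wedge s_0$ is admissible.

  \medskip\noindent\textbf{The halving step:}
  \emph{Let $r$ be admissible, $s$ a node of $r$ of length $n$, and $O\in N$ an
  ideal. Then $r$ has an admissible pure extension $r^+$ such that:}
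  \begin{itemize}
    \item[(a)] \emph{For $k<n$, the active set and the budget are unchanged, and
      $A^{r^+}_k=\{a\cup z_k:a\in A^r_k\}$ for a single function $z_k$.}
    \item[(b)] \emph{For $k\ge n$, we have
      $\sigma^{r^+}_k\ge\min(\sigma^r_k/2,\sigma^*_k)$.}
    \item[(c)] \emph{$r^+\wedge s$ is in $O$ or has no pure extension in $O$.}
  \end{itemize}
  By (a) we may identify the nodes of length $n$ of $r$ and $r^+$, as we did in (c).

  Let $r'$ be $r$ with the budgets lowered to $b^r_k-\sigma^r_k/2$ for all
  $k\ge n$. If $r'\wedge s$ has no pure extension in $O$, then $r^+=r'$ works.

  Otherwise there is such an extension $d$, and by elementarity we can take
  $d\in N$. By~\eqref{eq:bounds} there is an $h\ge n$ with $u^d_k\subseteq u^*_k$
  and $\sigma^d_k\ge\sigma^*_k$ for all $k\ge h$. Let $r^+$ have domain
  $\dom(d)$ and be equal to $d$ at the levels $k\ge h$. For $k<h$, apply
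  Lemma~\ref{lem:count}(\ref{it:freeze}) to $(u^d_k,A^d_k)$ and $C=\dom(r)$ to
  get $z_k$, and set
  \[
    u^{r^+}_k=u^r_k,\qquad b^{r^+}_k=b^r_k,\qquad
    A^{r^+}_k=
    \begin{cases}
      \{a\cup z_k:a\in A^r_k\}&\text{if }k<n,\\
      \{a\in A^d_k:a\supseteq z_k\}&\text{if }n\le k<h.
    \end{cases}
  \]
  For $n\le k<h$, purity gives $u^d_k\cap\dom(r)=u^r_k$ and therefore
  \[
    \ell^{r^+}_k\le\ell^d_k\le b^r_k-\sigma^r_k/2.
  \]
  So (a) and (b) hold. As $u^{r^+}\subseteq u^*$ and $r^+$ equals $d$ at almost
  all levels, $r^+$ is a condition, and it is a pure extension of $r$. It lies
  in $N$, being obtained from $r$ and $d$ by finitely many choices from finite
  sets. Finally, $s(k)\cup z_k\in A^d_k$ for $k<n$. Hence $r^+\wedge s\le d$, and
  $r^+\wedge s\in O$.

  \medskip\noindent\textbf{The fusion:}
  Starting with $p_0$, we perform rounds $n=n_0,n_0+1,\dots$. In round $n$ we
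  apply the halving step successively to all pairs $(s,O_i)$, where $i<G_n$ and
  $s$ is a node of length $n$ of the current condition. By (a) these nodes stay
  the same from the start of the round on. By~\eqref{eq:start} there are at most
  $G_n$ of them, so the round has at most $G_n^2$ steps. This produces
  admissible conditions $p_0,p_1,\dots$, each a pure extension of the previous
  one.

  After round $k$, level $k$ only acquires inactive coordinates, as in (a). So
  we can define a limit $p_\omega$ with domain $\bigcup_j\dom(p_j)$: at level $k$
  take the eventual active set and budget, and all functions whose restriction
  to each $\dom(p_j)$ is in $A^{p_j}_k$. The rounds up to $k$ have at most
  $(k+1)G_k^2\le G_k^3$ steps in total. Thus (b) and~\eqref{eq:start} give
  \begin{equation}\label{eq:slack}
    \sigma^{p_\omega}_k\ge 2^{-G_k^3}\sigma^*_k\ge G_k^2
    \qquad\text{for }k\ge n_0,
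  \end{equation}
  and $\sigma^{p_\omega}$ is fast. Also $u^{p_\omega}\subseteq u^*$, and
  $u^{p_\omega}_k\cap\dom(p_j)=u^{p_j}_k$ for all $j,k$. So $p_\omega$ is a
  condition, and a pure extension of each $p_j$. Now let $n\ge n_0$, $i<G_n$,
  and let $s$ be a node of $p_\omega$ of length $n$. By (c) for the step that
  treated $(s,O_i)$:
  \begin{equation}\label{eq:stable}
    \parbox{0.8\textwidth}{If $p_\omega\wedge s$ has a pure extension in $O_i$,
    then $p_j\wedge s\in O_i\cap N$ for some $j\in\omega$, and hence
    $p_\omega\wedge s\in O_i$.}
  \end{equation}

  \medskip\noindent\textbf{Thinning out:}
  For $k\ge n_0$, color each $a\in A^{p_\omega}_k$ with the set of pairs $(t,i)$
  such that $t$ is a node of $p_\omega$ of length $k$, $i<G_k$, and
  $p_\omega\wedge(t\cat a)\in O_i$. There are at most $2^{G_k^2}$ colors. Let $q$
  be $p_\omega$ with each of these $A^{p_\omega}_k$ replaced by its largest color
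  class. By Lemma~\ref{lem:count}(\ref{it:big}) and~\eqref{eq:slack}, $q$ is a
  condition and a pure extension of $p_\omega$.

  \medskip\noindent\textbf{$q$ is as required:}
  Let $s$ be a node of $q$ of length $n\ge n_0$, let $i<G_n$, and suppose that
  $r\le q\wedge s$ is in $O_i$. Call a node $t\supseteq s$ of $q$ \emph{good} if
  $p_\omega\wedge t$ has a pure extension in $O_i$. By
  Fact~\ref{facts:P}(\ref{it:pure}), any long enough node of $r$ restricts to a
  good node.

  Suppose that $t\supseteq s$ has length $k$ and that $t\cat a$ is good.
  By~\eqref{eq:stable}, $p_\omega\wedge(t\cat a)\in O_i$. All $a'\in A^q_k$ have
  the color of $a$, so all the conditions $q\wedge(t\cat a')$ are in $O_i$. They
  are predense below $q\wedge t$, so $q\wedge t\in O_i$. This is a pure extension
  of $p_\omega\wedge t$, so $t$ is good. By downward induction $s$ is good,
  and~\eqref{eq:stable} finishes the proof.
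\end{proof}

Let $L\subseteq\omega$, and for $k\in L$ let $\dot S(k)$ be a name for a subset
of $F_k$. We say that $q$ \emph{rapidly reads} $\dot S$ if, for almost all
$k\in L$, the condition $q\wedge s$ decides $\dot S(k)$ for every node $s$ of
$q$ of length $k+1$.

\begin{Cor}\label{cor:proper}
  \begin{enumerate}
    \item $P$ is proper and $\omega^\omega$-bounding. Under CH it preserves all
      cardinals.
    \item\label{it:rapid} For each $\dot S$ as above, the conditions that rapidly
      read $\dot S$ are dense.
  \end{enumerate}
\end{Cor}

\begin{proof}
  (1) Given $p\in P\cap N$, list the names of ordinals in $N$ as
  $(\dot\tau_i)_{i\in\omega}$. Let $O_i$ be the ideal of conditions that force
  $\dot\tau_i$ into some finite set from $V$, and take $q$ from the theorem.
  Each $O_i$ is dense. So for large $n$, every $q\wedge s$ with $s$ of length $n$
  is below an element of $O_i\cap N$, and by elementarity it forces $\dot\tau_i$
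  into a finite subset of $N$. By Fact~\ref{facts:P}(\ref{it:predense}), so does
  $q$. Hence $q$ is $N$-generic, and it forces a ground model bound on every
  name in $N$ for an element of $\omega^\omega$. For the cardinals above
  $\aleph_1$ use Lemma~\ref{lem:cc}.

  (2) Given $p$, take $N$ containing $p$ and $\dot S$. List the statements
  ``$m\in\dot S(k)$'', for $k\in L$ and $m<F_k$, by increasing $k$. Those about
  $\dot S(k)$ get indices below $(k+1)F_k\le G_{k+1}$. Apply the theorem with
  $O_i$ the set of conditions forcing the $i$-th statement. If $q\wedge s$ is in
  $O_i$, or has no extension in $O_i$, then it decides that statement.
\end{proof}

\section{coherent families, countably many pairs}\label{sec:many}

For an infinite $L\subseteq\omega$, let $\ca_L$ and $\ce_L$ be the invariants of
the pair $(F_k,G_k)_{k\in L}$, where $L$ is identified with $\omega$ by its
increasing enumeration. We call the slaloms for this pair \emph{$L$-slaloms}.

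\begin{Def}
  A family $(L_\epsilon)_{\epsilon\in E}$ of infinite subsets of $\omega$ is
  \emph{coherent} if there are partial functions $e_\delta$ from $\omega$ to $E$,
  for $\delta<\omega_1$, such that
  \begin{itemize}
    \item $e_\gamma\setminus e_\delta$ is finite whenever $\gamma<\delta$, and
    \item for each $\epsilon\in E$, some $e_\delta$ has the value $\epsilon$ on
      all of $L_\epsilon$.
  \end{itemize}
\end{Def}

For example, pairwise disjoint sets are coherent, with all $e_\delta$ equal.

\begin{Thm}\label{thm:main}
  (CH) Given a scale, a coherent family $(L_\epsilon)_{\epsilon\in E}$ and
  infinite cardinals $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}$, some proper,
  $\aleph_2$-cc, $\omega^\omega$-bounding forcing makes
  $\ce_{L_\epsilon}=\ca_{L_\epsilon}=\kappa_\epsilon$ for every $\epsilon\in E$.
\end{Thm}

To define the forcing, take disjoint sets $I_\epsilon$ with
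$|I_\epsilon|=\kappa_\epsilon$. Set $I=\bigcup_\epsilon I_\epsilon$, and
$L_\alpha=L_\epsilon$ for $\alpha\in I_\epsilon$. Let $\U$ consist of the
sequences $u$ of finite subsets of $I$ such that $|u_k|/w_k\to0$ and, for some
$\delta<\omega_1$,
\begin{equation}\label{eq:witness}
  u_k\subseteq I_{e_\delta(k)}\quad\text{for almost all }k.
\end{equation}
Here $I_{e_\delta(k)}$ is read as $\emptyset$ if $e_\delta(k)$ is undefined.

\begin{Lem}\label{lem:U}
  Assumption~\ref{asm:U} holds. Moreover, if $u\in\U$ and $\epsilon\in E$, then
  $u_k\subseteq I_\epsilon$ for almost all $k\in L_\epsilon$.
\end{Lem}

\begin{proof}
  If~\eqref{eq:witness} holds for $\delta$, then it holds for all larger
  ordinals. This gives (U1). It also gives the last claim, since for large
  $\delta$ we have $e_\delta(k)=\epsilon$ for almost all $k\in L_\epsilon$. (U2)
  follows from coherence and $w_k\to\infty$.

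  For (U3), it is enough to bound a sequence $u^0\subseteq u^1\subseteq\cdots$ in
  $\U$. Take one $\delta$ that works for all $u^i$. Choose $k_0<k_1<\cdots$ such
  that $|u^i_k|\le w_k/(i+1)$ and $u^i_k\subseteq I_{e_\delta(k)}$ for
  $k\ge k_i$. Set $u^*_k=u^i_k$ for $k_i\le k<k_{i+1}$, and $u^*_k=\emptyset$ for
  $k<k_0$.

  For (U4), note that $F_k^{|u_k|}\le G_{k+1}^{1/3}$ for almost all $k$. Since
  $G_k^2\le G_{k+1}$, we have $G_1\cdots G_n\le G_n^2$. So
  $\prod_{k<n}F_k^{|u_k|}=O(G_n^{2/3})$.
\end{proof}

Let $P$ be the resulting forcing. By Lemma~\ref{lem:cc} and
Corollary~\ref{cor:proper}, all that is missing for Theorem~\ref{thm:main} is
that $P$ forces $\ca_{L_\epsilon}\le\kappa_\epsilon\le\ce_{L_\epsilon}$. This is
the content of Sections~\ref{sec:forall} and~\ref{sec:exists}. First we deduce
Theorem~\ref{thm:ctbl}.

\begin{Def}\label{def:different}
  The pairs $(f_\epsilon,g_\epsilon)_{\epsilon\in\omega}$ are \emph{sufficiently
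  different} if for all $\epsilon,\epsilon'$:
  \begin{itemize}
    \item[(i)] if $\epsilon\ne\epsilon'$, then $f_\epsilon(m)\ne f_{\epsilon'}(m)$
      for almost all $m$;
    \item[(ii)] $g_\epsilon(m)\ge2$ and $f_\epsilon(m)\ge\exp_5(g_\epsilon(m))$
      for almost all $m$;
    \item[(iii)] $g_\epsilon(m)\ge f_{\epsilon'}(m')^{m'}$ whenever $m'<m$, or
      $m'=m$ and $f_{\epsilon'}(m)<f_\epsilon(m)$.
  \end{itemize}
\end{Def}

\begin{uRem}
  This follows from~\cite[Assumption~7.1]{KS09}. The first item there is (i),
  and the third and fourth give (iii) and $g_\epsilon(m)\ge2$. The second says
  that $f_\epsilon(m)\ge\Psi(m,g_\epsilon(m),r(m))$. For $m\ge2$, this bound is
  defined in~\cite[Section~6]{KS09} as $2^J$, for a number $J$ whose pre-norm is
  at least $2^{m+1}\ge8$. By the definition of that pre-norm, a set of pre-norm at
  least $j+1\ge2$ has at least $\max(g_\epsilon(m),2^{|v|})$ elements, for some
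  set $v$ of pre-norm at least $j$. So $J\ge\exp_6(g_\epsilon(m))$, which gives
  (ii).
\end{uRem}

\begin{proof}[Proof of Theorem~\ref{thm:ctbl} from Theorem~\ref{thm:main}]
  Choose $m_\epsilon\ge\epsilon+2$ such that all $m\ge m_\epsilon$ satisfy the
  inequalities in (ii), as well as $f_\epsilon(m)\ne f_{\epsilon'}(m)$ for all
  $\epsilon'<\epsilon$. Order the pairs $(\epsilon,m)$ with $m\ge m_\epsilon$
  first by $m$ and then by $f_\epsilon(m)$. This is a linear order of type
  $\omega$. If $(\epsilon,m)$ is its $k$-th element, set
  $(F_k,G_k)=(f_\epsilon(m),g_\epsilon(m))$ and put $k$ into $L_\epsilon$. Then
  $w_k\ge m\ge2$ by (iii), so we have a scale. The $L_\epsilon$ are disjoint, so
  Theorem~\ref{thm:main} applies. Finally, $(F_k,G_k)_{k\in L_\epsilon}$ is
  $(f_\epsilon,g_\epsilon)$ without its first $m_\epsilon$ terms. Omitting these
  does not change $\ce$, and changes $\ca$ by at most a finite factor.
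\end{proof}

\section{The coordinates in $I_\epsilon$ give a $\forall$-cover}\label{sec:forall}

\begin{Lem}
  In every $P$-extension, $\ca_{L_\epsilon}\le\kappa_\epsilon$.
\end{Lem}

\begin{proof}
  A \emph{code} is a sequence $(v_k,h_k)_{k\in L_\epsilon}$ in $V$, where
  $v_k\subseteq I_\epsilon$ is finite and $h_k$ maps $F_k^{v_k}$ to subsets of
  $F_k$ of size at most $G_k$. There are
  $\kappa_\epsilon^{\aleph_0}=\kappa_\epsilon$ codes. In the extension, each code
  yields the $L_\epsilon$-slalom
  $k\mapsto h_k((\eta_\alpha(k))_{\alpha\in v_k})$. We show that these slaloms
  form a $\forall$-cover.

  Let $\dot x$ be a name for an element of $\prod_{k\in L_\epsilon}F_k$, and let
  $p\in P$. Take $q\le p$ that rapidly reads $k\mapsto\{\dot x(k)\}$. For almost
  all $k\in L_\epsilon$, the nodes of $q$ of length $k+1$ decide $\dot x(k)$,
  there are at most $G_k$ nodes of length $k$, and $u^q_k\subseteq I_\epsilon$
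  (Lemma~\ref{lem:U}). For these $k$ set $v_k=u^q_k$. Each $y\in F_k^{v_k}$
  extends to at most one $a\in A^q_k$. Let $h_k(y)$ be the set of values of
  $\dot x(k)$ decided by the conditions $q\wedge(s\cat a)$, where $s$ ranges over
  the nodes of length $k$; if there is no such $a$, let $h_k(y)=\emptyset$. Then
  $|h_k(y)|\le G_k$, and $q$ forces
  $\dot x(k)\in h_k((\eta_\alpha(k))_{\alpha\in v_k})$.

  Let $r\le q$ decide $\dot x(k)$ for the finitely many remaining
  $k\in L_\epsilon$. For those, set $v_k=\emptyset$ and let $h_k(\emptyset)$
  contain just the decided value. Then $r$ forces that the slalom of this code
  catches $\dot x$ everywhere.
\end{proof}

\section{Fewer than $\kappa_\epsilon$ slaloms can be avoided}\label{sec:exists}

\begin{Lem}
  (CH) In every $P$-extension, $\ce_{L_\epsilon}\ge\kappa_\epsilon$.
\end{Lem}

\begin{proof}
  Countably many slaloms $S_i$ never form an $\exists$-cover: as $kG_k<F_k$, we
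  can choose $x(k)\notin\bigcup_{i<k}S_i(k)$. So let
  $\aleph_1\le\lambda<\kappa_\epsilon$, and let $\dot S_i$, for $i<\lambda$, be
  names for $L_\epsilon$-slaloms. For each $i$, choose a maximal antichain $W_i$
  of conditions that rapidly read $\dot S_i$. By Lemma~\ref{lem:cc}, the domains
  of the conditions in $\bigcup_iW_i$ contain at most $\lambda$ coordinates
  altogether. Pick $\beta\in I_\epsilon$ outside all these domains. We claim that
  for each $i$ it is forced that $\eta_\beta(k)\notin\dot S_i(k)$ for almost all
  $k\in L_\epsilon$. Then the $\dot S_i$ do not form an $\exists$-cover.

  Fix $i$ and $q\in P$. Strengthening $q$, we can assume that $\beta\in\dom(q)$
  and that $q\le p$ for some $p\in W_i$. For almost all $k\in L_\epsilon$:
  \begin{itemize}
    \item $\beta\in u^q_k$ and $\ell^q_k\le B_k$,
    \item $p$ has at most $G_k$ nodes of length $k$, and its nodes of length
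      $k+1$ decide $\dot S_i(k)$.
  \end{itemize}
  For such $k$ and for $a\in A^q_k$, let $X(a)$ be the union of the values of
  $\dot S_i(k)$ decided by the conditions $p\wedge(s\cat(a\rest\dom(p)))$, where
  $s$ ranges over the nodes of $p$ of length $k$. Then $|X(a)|\le G_k^2$, and
  $X(a)$ does not depend on $a(\beta)$, since $\beta\notin\dom(p)$. At all these
  levels, replace $A^q_k$ by $\{a\in A^q_k:a(\beta)\notin X(a)\}$. By
  Lemma~\ref{lem:count}(\ref{it:avoid}) the slack drops by at most $1$, so we get
  a condition $r\le q$. It forces $\eta_\beta(k)\notin\dot S_i(k)$ for all these
  $k$.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:ctbl}.

\section{$\aleph_1$ many pairs}\label{sec:uncountable}

For Theorem~\ref{thm:unctbl} we only need a coherent family of size $\aleph_1$.
It comes from the usual recursion for towers.

\begin{Lem}\label{lem:coherent}
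  Let $(K_m)_{m\in\omega}$ partition $\omega$ into nonempty finite intervals with
  $|K_m|\to\infty$. There is a coherent family
  $(L_\epsilon)_{\epsilon\in\omega_1}$ such that each $L_\epsilon$ has exactly one
  point in each $K_m$.
\end{Lem}

\begin{proof}
  Call a partial function $e$ on $\omega$ \emph{sparse} if
  $|\dom(e)\cap K_m|/|K_m|\to0$. We construct $L_\delta$ and a sparse $e_\delta$
  by recursion on $\delta<\omega_1$.

  If $\delta=0$, set $e=\emptyset$. Otherwise let
  $\gamma_0\le\gamma_1\le\cdots$ be cofinal in $\delta$. Choose $m_0<m_1<\cdots$
  such that for $m\ge m_i$, the function $e_{\gamma_i}\rest K_m$ extends
  $e_{\gamma_j}\rest K_m$ for all $j<i$ and is defined on at most $|K_m|/(i+2)$
  points. Let $e$ be the union of the $e_{\gamma_i}\rest K_m$ with
  $m_i\le m<m_{i+1}$.

  In both cases $e$ is sparse, $e_\gamma\setminus e$ is finite for all
  $\gamma<\delta$, and every $K_m$ has a point outside $\dom(e)$. Let $L_\delta$
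  consist of one such point from each $K_m$, and set
  $e_\delta=e\cup(L_\delta\times\{\delta\})$. This is again sparse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unctbl}]
  Take any scale, for instance $G_0=2$, $F_k=\exp_5(G_k)$, $G_{k+1}=F_k^{k+2}$,
  and a family as in Lemma~\ref{lem:coherent}. Let
  $(f_\epsilon(m),g_\epsilon(m))=(F_k,G_k)$, where $k$ is the $m$-th element of
  $L_\epsilon$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{uRem}
  In~\cite[Section~10]{KS09} the pairs are obtained by choosing one entry from
  each row of a given triangular array $(f_{n,l},g_{n,l})_{l\le n}$. Listed
  lexicographically from row $2$ on, that array is a scale, by the estimate for
  $\Psi$ in Section~\ref{sec:many}. With its rows as the intervals $K_m$, we get
  Theorem~\ref{thm:unctbl} for pairs of this form as well.
\end{uRem}

\end{document}
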